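\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Closed formulas for orthant walks]{Closed formulas for walks in orthants and the spectrum of polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

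\begin{abstract}
We ask when the number of walks confined to an orthant has a closed form, in the broad sense of being a holonomic function of the endpoints and of the length. We prove, for arbitrary finite step sets and in every dimension, that this forces the polyhedral cone of the model to be a product of Weyl chambers and of planar wedges with rational angles. For an irreducible model in dimension at least three, the cone must therefore be a Weyl chamber. The proof rests on two results in spectral theory. The first is a reciprocity law, which relates the Dirichlet spectrum of any spherical simplex to the spectra of the cones along its faces. The second is a converse to the computations of B\'erard and Besson: up to dimension four, the above products are the only simplicial cones whose spectral exponents are rational with bounded denominators.
\end{abstract}

\maketitle

\section{Introduction and main results}

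\subsection*{Closed formulas for orthant walks}
Fix $d\geq2$ and a finite set of steps $\mathcal S\subset\Z^d$, with positive weights $w(\sigma)$. Our only assumption is that $\mathcal S$ lies in no closed linear half-space. In particular the steps need not be small. Write $e_C(P,Q;n)$ for the total weight of the $n$-step walks from $P$ to $Q$ which stay in $C=\N_0^d$.

A sequence with several indices is called \emph{holonomic} if its generating function is D-finite, that is, satisfies a non-trivial linear differential equation with polynomial coefficients in each variable. This is the usual broad meaning of a closed form. It covers multiple sums of products of binomial coefficients, coefficients of algebraic series, and every formula given by the reflection principle \cite{GeZe,Li89,Ze}. This paper is about the following question: for which models is $e_C(P,Q;n)$ a holonomic function of $(P,Q,n)$?

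\subsection*{The cone of a model and its exponents}
We use the setting of Gohier, Humbert and Raschel \cite{GHR}. The inventory $\chi(\boldsymbol x)=\sum_\sigma w(\sigma)\boldsymbol x^\sigma$ reaches its minimum $\rho$ on $(0,\infty)^d$ at a unique point $\boldsymbol{x_0}$. Let $\Delta=(a_{i,j})$ be the Hessian of $\chi$ at that point, rescaled so as to have unit diagonal, and put $u_i=\Delta^{1/2}e_i$. The cone of the model is
\begin{equation}\label{eq:T}
T=\Delta^{-1/2}(0,\infty)^d=\{x\in\R^d:\langle x,u_i\rangle>0\text{ for all }i\}.
\end{equation}
Its dihedral angles are $\theta_{i,j}=\arccos(-a_{i,j})$. The reflections $r_i$ in its walls generate a group $H$. We call $\Delta$ \emph{irreducible} if the graph with edges $\{i,j\}$, $a_{i,j}\neq0$, is connected.

Write the Dirichlet eigenvalues of $T\cap\mathbb S^{d-1}$, with multiplicity, as
\[
\lambda_j=\nu_j(\nu_j+d-2),\qquad 0<\nu_1<\nu_2\leq\cdots.
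\]
We call the $\nu_j$ the \emph{exponents} of $T$. By Denisov and Wachtel \cite{DeWa}, when the walk can reach every point of $C$ from every other, the critical exponent in the asymptotics of $e_C(P,Q;n)$ is $\nu_1+d/2$.

The exponents are known for planar wedges. They are also known for \emph{Weyl chambers}, by which we mean chambers of finite reflection groups \cite{BeBe}; there $\nu_1$ is the number of reflections \cite{GHR}. This suggests the following definition.

\begin{defn}
A cone is \emph{elementary} if it is an orthogonal product of Weyl chambers and of planar wedges whose angles are rational multiples of $\pi$.
\end{defn}

\subsection*{Main results}
Our main theorem says that no other cone carries a closed formula.

\begin{thm}\label{thm:walks}
If $(P,n)\mapsto e_C(P,P;n)$ is holonomic, then $T$ is elementary.
\end{thm}

Diagonals of D-finite series are D-finite, so the conclusion also holds if $e_C(P,Q;n)$ is holonomic in $(P,Q,n)$. The classification of finite reflection groups gives a test which can be read on the covariance matrix.

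\begin{cor}\label{cor:irr}
Let $d\geq3$ and let $\Delta$ be irreducible. If $(P,n)\mapsto e_C(P,P;n)$ is holonomic, then $H$ is finite, $T$ is one of its chambers, and $\nu_1$ is its number of reflections. In particular,
\[
a_{i,j}\in\Bigl\{0,-\tfrac12,-\tfrac{\sqrt2}{2},-\tfrac{1+\sqrt5}{4}\Bigr\}\qquad\text{for all }i\neq j.
\]
\end{cor}

Planar wedges are thus the only irreducible cones, other than Weyl chambers, that can occur. In Section~\ref{sec:app} we deduce a converse to the reflection principle.

Theorem~\ref{thm:walks} is obtained from a statement about the spectrum alone. Set
\begin{equation}\label{eq:Psi}
\Psi_T=\sum_{j\geq1}q^{\nu_j}.
\end{equation}
For $I\subset\{1,\dots,d\}$, let $T_I$ be the cone defined by the inequalities $\langle x,u_i\rangle>0$, $i\in I$, in the span of the corresponding vectors $u_i$. It is the cross-section of $T$ along a face.

\begin{thm}\label{thm:spec}
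For a simplicial cone $T\subset\R^d$, consider the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item there is an integer $N\geq1$ such that $N\nu_j\in\Z$ for all $j$;
\item $\Psi_T$ is a D-finite function of $q\in(0,1)$;
\item $T$ is elementary.
\end{enumerate}
In every dimension, {\rm(iii)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(ii)}, and {\rm(iii)} holds if and only if all the cones $T_I$ satisfy {\rm(ii)}. For $d\leq4$, the three properties are equivalent.
\end{thm}

In dimension three, this says that the spherical triangles satisfying (i) are exactly those of B\'erard and Besson, together with those having two right angles and a rational third angle.

The main tool is a reciprocity law (Theorem~\ref{thm:rec}), valid for every simplicial cone. It continues $\Psi_T$ across $q=1$ and expresses its value at $1/q$ through the series $\Psi_{T_I}$. If $\Psi_T$ is D-finite, this law computes the mean value of $\cos(2\pi\nu_j)$ from the angles. On the other hand, that mean value is never negative. For a non-elementary cone in dimension three which does not split off a wedge, these two facts are incompatible.

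\subsection*{Earlier work, and what is left open}
For planar models with small steps, D-finiteness is equivalent to the finiteness of the combinatorial group $G$; see \cite{BMMi,DEPR}. Whether this survives in dimension three has been asked since \cite{BBKM,BKY}. In any dimension, a finite $G$ is isomorphic to $H$, by a result of Elvey Price, Humbert and Raschel \cite{EHR}.

The usual way to disprove D-finiteness is to show that $\nu_1$ is irrational \cite{BRS}. It was extended to spherical triangles in \cite{BPRT}, but for a generic triangle $\nu_1$ is only known numerically, albeit to high precision \cite{DaSa}. The work closest to ours is that of Hillairet, Jenne and Raschel \cite{HJR}. They propose to use the higher exponents, and prove the existence of triangles with a rational first exponent and an irrational second one. We use the whole spectrum at once. This avoids any irrationality proof, and so applies to every given model.

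The hypothesis of Theorem~\ref{thm:walks} involves all starting points together. The theorem does not decide the nature of the series attached to one fixed starting point, and we do not prove that any particular exponent is irrational. We also do not know whether (i) implies (iii) when $d\geq5$; this implication is not needed for Theorem~\ref{thm:walks}.

Part~\ref{part:1} proves Theorem~\ref{thm:spec}, and Part~\ref{part:2} deals with walks.

\part{The spectrum of a polyhedral domain}\label{part:1}

In this part $u_1,\dots,u_d$ is any basis of $\R^d$ made of unit vectors, $\Delta$ is its Gram matrix, and $T$ is the cone \eqref{eq:T}. Section~\ref{sec:prelim} contains two lemmas, Section~\ref{sec:rec} the reciprocity law, and Section~\ref{sec:rat} the proof of Theorem~\ref{thm:spec}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The normalised series}
We always write $q=e^{-s}$, and $q^\nu$ means $e^{-\nu s}$. By comparison with the whole sphere, $T$ has $O(R^{d-1})$ exponents below $R$. Hence \eqref{eq:Psi} converges for $\re s>0$. We set
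\[
\Pi_T(s)=\frac{(1-q)^d}{1-q^2}\,\Psi_T,\qquad \Pi_I=\Pi_{T_I},\qquad \Pi_\emptyset=1.
\]
A half-line has the single exponent $1$, and a wedge of angle $\pi/p$ has the exponents $p,2p,3p,\dots$. This gives
\begin{equation}\label{eq:small}
\Pi_{\rm half\text-line}=\frac q{1+q},\qquad \Pi_{\rm wedge}=\frac{1-q}{1+q}\,\frac{q^p}{1-q^p}.
\end{equation}
On a Weyl chamber, odd reflection identifies the eigenfunctions with the anti-invariant harmonic polynomials \cite{BeBe}. If $m_1,\dots,m_d$ are the degrees of the group \cite[Ch.~3]{Hu}, then
\begin{equation}\label{eq:chamber}
\Pi_{\rm chamber}=\prod_{i=1}^d\frac{(1-q)\,q^{m_i-1}}{1-q^{m_i}}.
\end{equation}

\subsection{Reduction to triples}
Call a three-dimensional simplicial cone \emph{tame} if its three dihedral angles have the form $\pi/m$ with $m\in\N$, or if two of them are right angles.

\begin{lem}\label{lem:triples}
If $T_I$ is tame for every triple $I$, then $T$ is an orthogonal product of Weyl chambers and planar wedges.
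\end{lem}

\begin{proof}
The connected components of the graph of $\Delta$ split $T$ into an orthogonal product. Components with one or two vertices give half-lines and wedges. In a larger component, each edge $\{i,j\}$ belongs to a connected triple. That triple has at most one right angle, so $\theta_{i,j}=\pi/m$ for some integer $m$. The Gram matrix of the component is therefore a positive definite Coxeter form, and the corresponding factor is a Weyl chamber \cite[Sec.~6.4]{Hu}.
\end{proof}

\subsection{D-finite spectra}
We use the theorem of P\'olya and Carlson \cite{Ca}: a power series with integer coefficients which converges in the unit disc is either rational, or has the unit circle as a natural boundary.

\begin{lem}\label{lem:mero}
If $\Psi_T$ is D-finite, then the $\nu_j$ lie in finitely many classes modulo $\Z$, and $\Pi_T$ extends to a meromorphic function of $s\in\C$.
\end{lem}

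\begin{proof}
Write the differential operator which annihilates $\Psi_T$ as a finite sum $\sum_{k\geq0}q^kL_k(q\partial_q)$, with polynomials $L_k$ and $L_0\neq0$. Group the exponents by classes modulo $\Z$:
\[
\Psi_T=\sum_cq^cf_c(q),\qquad f_c\in\Z[[q]],\quad f_c(0)\neq0.
\]
The operator preserves each class, so it annihilates each $q^cf_c$. Hence $L_0(c)=0$, and there are finitely many classes. Each $f_c$ solves a linear differential equation with polynomial coefficients, so it has no natural boundary. By the P\'olya--Carlson theorem it is rational.
\end{proof}

\section{A reciprocity law}\label{sec:rec}

\subsection{A Brownian loop at a Gaussian position}
Let $Z$ be a standard Gaussian vector in $\R^d$. Let $(B_\tau)_{0\leq\tau\leq1}$ be an independent standard Brownian bridge from $0$ to $0$. For $\eps\geq0$, define
\begin{equation}\label{eq:Phi}
\Phi_T(\eps)=\PP\bigl(Z+\eps B_\tau\in T\text{ for all }\tau\in[0,1]\bigr).
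\end{equation}

\begin{prop}\label{prop:loop}
For $s>0$, one has $\Pi_T(s)=\Phi_T\bigl(2\sinh\frac s2\bigr)$.
\end{prop}

\begin{proof}
Put $\mu_j=\nu_j+d/2-1$, and let $\psi_j$ be orthonormal eigenfunctions on $T\cap\mathbb S^{d-1}$. By \cite[Lem.~1]{BaSm}, the transition density of Brownian motion killed outside $T$ satisfies
\[
p_t(x,x)=\frac{e^{-r^2/t}}{t\,r^{d-2}}\sum_jI_{\mu_j}\Bigl(\frac{r^2}t\Bigr)\,\psi_j\Bigl(\frac xr\Bigr)^2,\qquad r=|x|,
\]
where $I_\mu$ is the modified Bessel function. For $d=1$ this is the usual reflection formula.

Take $t=\eps^2=4\sinh^2\frac s2$, so that $1+t/2=\cosh s$. The loop $x+\eps B$ stays in $T$ with probability $(2\pi t)^{d/2}p_t(x,x)$. We integrate against the law of $Z$ and substitute $y=r^2/t$. All terms are non-negative, so
\[
\Phi_T(\eps)=\frac{\eps^d}2\sum_j\int_0^\infty e^{-y\cosh s}I_{\mu_j}(y)\,dy=\frac{\eps^d}{2\sinh s}\sum_je^{-\mu_js}.
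\]
As $\eps=q^{-1/2}(1-q)$ and $2\sinh s=q^{-1}(1-q^2)$, the right-hand side is $\Pi_T(s)$.
\end{proof}

Orthogonal components of $Z$ and $B$ are independent. Consequently
\begin{equation}\label{eq:mult}
\Pi_{T\times T'}=\Pi_T\,\Pi_{T'}.
\end{equation}

\subsection{Main identity}

\begin{thm}\label{thm:rec}
The function $\Pi_T$ extends holomorphically to the complement in $\C$ of $\{iy:y\in\R,\ |y|\geq c\}$, for some $c>0$. For $\re s>0$, it satisfies
\begin{equation}\label{eq:rec}
\Pi_T(-s)=\sum_{I\subset\{1,\dots,d\}}(-1)^{|I|}\,\Pi_I(s).
\end{equation}
\end{thm}

\begin{proof}
Set $Z_i=\langle Z,u_i\rangle$ and $M_i=\max_\tau\langle-B_\tau,u_i\rangle$. Recall that $\PP(M_i>a)=e^{-2a^2}$ for $a\geq0$. We have
\begin{equation}\label{eq:PhiM}
\Phi_T(\eps)=\PP(Z_i>\eps M_i\text{ for all }i),
\end{equation}
and we take this as the definition of $\Phi_T$ for negative $\eps$.

Let $\gamma$ be the centred Gaussian density with covariance $\Delta$, and put
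\[
\Gamma(y)=\int_{\R_+^d}\gamma(x+y)\,dx.
\]
Then $\Phi_T(\eps)=\mathbb E\,\Gamma(\eps M)$. The function $\Gamma$ is entire on $\C^d$, and
\[
|\Gamma(y)|\leq\exp\bigl(\tfrac12\langle\Delta^{-1}\im y,\im y\rangle\bigr).
\]
Since $M$ has Gaussian tails, $\Phi_T$ is holomorphic in a strip around the real axis. By Proposition~\ref{prop:loop}, $\Pi_T$ extends to a disc centred at $s=0$.

Now let $\eps>0$. We replace $Z$ by $-Z$ in \eqref{eq:PhiM}, and then use inclusion--exclusion:
\[
\Phi_T(-\eps)=\PP(Z_i<\eps M_i\text{ for all }i)=\sum_I(-1)^{|I|}\,\PP(Z_i>\eps M_i\text{ for all }i\in I).
\]
The last probability is $\Phi_{T_I}(\eps)$. As $\sinh$ is odd, this proves \eqref{eq:rec} for small $s>0$. The right-hand side of \eqref{eq:rec} is holomorphic for $\re s>0$, so it provides the continuation of $\Pi_T$ to the left half-plane.
\end{proof}

For a Weyl chamber, \eqref{eq:rec} is the classical alternating identity between the Poincar\'e polynomials of parabolic subgroups \cite[Sec.~1.11]{Hu}. For spherical triangles, its Taylor expansion at $s=0$ corresponds to the heat coefficients computed by Watson \cite{Wa} and U\c car \cite{Uc}.

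\section{Polyhedral domains with a rational spectrum}\label{sec:rat}

We now compare the limits of $\Pi_T$ on the two sides of the imaginary axis, at height $2\pi$.

\subsection{A positivity property}
The next result is of the same kind as the trace formula of Duistermaat and Guillemin \cite{DuGu}: the leading term at time $2\pi$ measures the closed trajectories. Since our domain has corners, we give a direct proof with Gaussian wave packets.

\begin{prop}\label{prop:pos}
If $d=3$, then $\displaystyle\liminf_{\delta\downarrow0}\re\Pi_T(\delta+2\pi i)\geq0$.
\end{prop}

\begin{proof}
Let $\mathcal H=\frac12(-\nabla^2+|y|^2)$ on $L^2(T)$, with Dirichlet conditions, and let $V=e^{-2\pi i(\mathcal H-3/2)}$. By separation of variables, the eigenvalues of $\mathcal H$ are $\nu_j+2n+\frac32$, with $j\geq1$ and $n\geq0$. Hence
\begin{equation}\label{eq:traces}
\Pi_T(\delta)=\bigl(2\sinh\tfrac\delta2\bigr)^3\Tr e^{-\delta\mathcal H},\qquad
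\Pi_T(\delta+2\pi i)=\bigl(2\sinh\tfrac\delta2\bigr)^3\Tr Ve^{-\delta\mathcal H}.
\end{equation}

For $z=(x,v)\in\R^6$, define the packet
\[
\phi_z(y)=\pi^{-3/4}\exp\bigl(-\tfrac12|y-x|^2+i\langle v,y-\tfrac x2\rangle\bigr).
\]
We use four standard facts.
\begin{itemize}
\item On the whole space, $\phi_{z(t)}$ solves $i\partial_t\phi=\frac12(-\nabla^2+|y|^2-3)\phi$ whenever $z(t)$ follows the flow $\dot x=v$, $\dot v=-x$. This flow has period $2\pi$.
\item For $g\in O(3)$, one has $\phi_z\circ g^{-1}=\phi_{gz}$.
\item One has $|\langle\phi_z,\phi_{z'}\rangle|=e^{-|z-z'|^2/4}$ in $L^2(\R^3)$.
\item The packets resolve the identity. Thus, for a non-negative operator $K$ on $L^2(T)$,
\begin{equation}\label{eq:resol}
\Tr K=(2\pi)^{-3}\int_{\R^6}\langle K\phi_z,\phi_z\rangle\,dz,
\end{equation}
where the packets are restricted to $T$.
\end{itemize}
Below we take $z=\zeta/\sqrt\delta$, with $\zeta=(x,v)$ fixed and $x\in T$, and we let $\delta\downarrow0$.

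\smallskip
\emph{Step 1: the classical trajectory.} Start the above flow from $\zeta$ and reflect it in the walls of $T$. At each time, its state is the image of the free state by an element of the countable group $H$. We discard a null set of $\zeta$, so that $x$ and $v$ span a plane containing no image under $H$ of an edge of $T$, and so that no $g\neq\Id$ in $H$ fixes $\zeta$.

The trajectory then avoids the edges and meets the walls transversally. The reflections cannot accumulate. Indeed, the trajectory stays away from the apex; near any other point at most two walls are present; and unfolding shows that in a dihedral angle there are finitely many reflections in finite time. The state at time $2\pi$ is therefore $g\zeta$, where $g\in H$ is the product of the reflections encountered.

\smallskip
\emph{Step 2: the packet follows the trajectory.} Cut $[0,2\pi]$ into finitely many intervals, each containing at most one reflection, which is not at an endpoint. Consider an interval with a reflection in the wall $i$. Let $z(t)$ be the free motion which agrees with the rescaled trajectory at the start of the interval. Choose $\eta\in\mathcal C_c^\infty(\R^3)$ equal to $1$ near the corresponding arc of the unscaled trajectory, and to $0$ near the other two faces of $T$. The function
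\[
\eta(\sqrt\delta\,y)\bigl(\phi_{z(t)}(y)-\phi_{r_iz(t)}(y)\bigr)
\]
is smooth and vanishes on $\partial T$. At points of $T$ where the cut-off is not locally constant, both centres are at distance at least $c/\sqrt\delta$. The function therefore solves $i\partial_t\phi=(\mathcal H-\frac32)\phi$ up to an error which is exponentially small in $L^2(T)$.

At the start of the interval it is close to the incoming packet. At the end it is close to the negative of the reflected packet. On an interval without reflection we argue in the same way with a single packet. Duhamel's formula now gives
\[
V\phi_z=\det(g)\,\phi_{gz}+o(1)\quad\text{in }L^2(T).
\]
Moreover, if $\eta$ is a cut-off around $x$ supported in $T$, then $(\delta\mathcal H-|\zeta|^2/2)\bigl(\eta(\sqrt\delta\,\cdot)\phi_z\bigr)$ has norm $O(\sqrt\delta)$. By the spectral theorem, $e^{-\delta\mathcal H}\phi_z=e^{-|\zeta|^2/2}\phi_z+o(1)$.

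\smallskip
\emph{Step 3: the trace.} The operator $K=\bigl(1+\frac12(V+V^*)\bigr)e^{-\delta\mathcal H}$ is non-negative. By Step~2, for almost every $\zeta$ with $x\in T$,
\[
\langle K\phi_z,\phi_z\rangle\longrightarrow e^{-|\zeta|^2/2}\bigl(1+\mathbf 1_{g=\Id}\bigr)\geq e^{-|\zeta|^2/2}.
\]
Fatou's lemma, applied in \eqref{eq:resol} with $dz=\delta^{-3}d\zeta$, gives $\liminf\delta^3\Tr K\geq\PP(Z\in T)$. By \eqref{eq:traces}, this reads
\[
\liminf_{\delta\downarrow0}\bigl(\Pi_T(\delta)+\re\Pi_T(\delta+2\pi i)\bigr)\geq\PP(Z\in T).
\]
Finally, $\Pi_T(\delta)$ tends to $\PP(Z\in T)$ by Proposition~\ref{prop:loop}.
\end{proof}

\subsection{The jump across the imaginary axis}
Using the continuation given by Theorem~\ref{thm:rec}, define for $\delta>0$
\[
J_T(\delta)=\re\bigl(\Pi_T(\delta+2\pi i)-\Pi_T(-\delta-2\pi i)\bigr).
\]

\begin{prop}\label{prop:jump}
\begin{enumerate}[label={\rm(\alph*)}]
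\item If $\Pi_T$ is meromorphic on $\C$, then $J_T(\delta)\to0$ as $\delta\downarrow0$. This is the case for tame cones.
\item If $d=3$ and $T$ is not tame, then $\liminf_{\delta\downarrow0}J_T(\delta)\geq\frac1{12}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $|\Pi_T(\delta+2\pi i)|\leq\Pi_T(\delta)\leq1$, so $2\pi i$ is not a pole. As $\Pi_T$ is real on the real axis, its values at $\pm2\pi i$ are complex conjugates. Hence $J_T(\delta)\to0$. A tame cone is either a Weyl chamber or the product of a half-line and a wedge, so its function is meromorphic by \eqref{eq:small}, \eqref{eq:chamber} and \eqref{eq:mult}.

(b) Let $\pi/p_1,\pi/p_2,\pi/p_3$ be the dihedral angles; each $p_k$ exceeds $1$. The reciprocity law \eqref{eq:rec} gives
\begin{equation}\label{eq:three}
\Pi_T(s)-\Pi_T(-s)=2\Pi_T(s)-1+\frac{3q}{1+q}-\sum_{|I|=2}\Pi_I(s).
\end{equation}
Put $s=\delta+2\pi i$ and let $\delta\downarrow0$. By \eqref{eq:small}, the term of a wedge of angle $\pi/p$ tends to $1/(2p)$ if $p$ is an integer, and to $0$ otherwise. With Proposition~\ref{prop:pos}, we obtain
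\[
\liminf_{\delta\downarrow0}J_T(\delta)\geq\frac12\Bigl(1-\sum_{k:\,p_k\in\Z}\frac1{p_k}\Bigr).
\]
Since $T$ is not tame, at most two of the $p_k$ are integers, and at most one equals $2$. The sum is thus at most $\frac12+\frac13$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}

\emph{{\rm(iii)} implies {\rm(i)}.} By \eqref{eq:small}, \eqref{eq:chamber} and \eqref{eq:mult}, the series $\Psi_T$ of an elementary cone is a power series in $q^{1/N}$ for some $N$.

\smallskip
\emph{{\rm(i)} implies {\rm(ii)}.} In the variable $q^{1/N}$, the series $\Psi_T$ has integer coefficients and converges in the unit disc. By Theorem~\ref{thm:rec}, it continues across an arc of the unit circle. It is therefore a rational function of $q^{1/N}$, by the P\'olya--Carlson theorem, and hence D-finite.

\smallskip
\emph{{\rm(ii)} implies {\rm(iii)} for $d\leq4$.} By Lemma~\ref{lem:mero} and Proposition~\ref{prop:jump}(a), we have $J_T(\delta)\to0$. We claim that $T_I$ is tame for every triple $I$. There is nothing to prove if $d=2$, and for $d=3$ this follows from Proposition~\ref{prop:jump}(b).

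For $d=4$, the reciprocity law reads
\[
\Pi_T(s)-\Pi_T(-s)=\sum_{|I|=3}\Pi_I(s)-\sum_{|I|=2}\Pi_I(s)+\frac{4q}{1+q}-1.
\]
We compare this with the sum of the identities \eqref{eq:three} for the four triples. Each pair lies in two triples, so
\[
2J_T(\delta)=\sum_{|I|=3}J_{T_I}(\delta)+2\tanh\tfrac\delta2.
\]
By Proposition~\ref{prop:jump}, tame triples contribute $o(1)$ to this sum, and each other triple contributes at least $\frac1{12}+o(1)$. This proves the claim.

By Lemma~\ref{lem:triples}, $T$ is a product of Weyl chambers and wedges. If a wedge of angle $\pi/p$ is a factor, then \eqref{eq:mult} shows that the exponents of $T$ contain an infinite arithmetic progression with difference $p$. They lie in finitely many classes modulo $\Z$, so $p$ is rational.

\smallskip
\emph{The statement about faces.} If $T$ is elementary, then so is each $T_I$, and (ii) holds for it. Conversely, assume that (ii) holds for all $T_I$. By the cases $d=2$ and $d=3$, all dihedral angles are rational multiples of $\pi$ and all triples are tame. Lemma~\ref{lem:triples} shows that $T$ is elementary. \qed

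\part{Walks with a closed formula}\label{part:2}

We return to the walk model of the introduction. Section~\ref{sec:walks} proves Theorem~\ref{thm:walks}, and Section~\ref{sec:app} gives applications.

\section{From the walk to the spectrum}\label{sec:walks}

The idea is to build a lattice version of the loop \eqref{eq:Phi} by operations which preserve holonomy, and then to pass to the limit.

\subsection{Preliminary results}
By Lipshitz \cite{Li88,Li89}, D-finite series are stable under products, diagonals and coefficientwise products. They are also stable under setting some variables equal to $1$, provided that the coefficients with respect to the other variables are polynomials. We need the following consequence of holonomy for scaling limits.

\begin{lem}\label{lem:limit}
Let $u(n,m)$ be a holonomic sequence. Let $\mathcal N\subset\N$ be infinite, and let $b_n\neq0$ for $n\in\mathcal N$. Assume that $v(n,m)=u(n,m)/b_n$ is bounded for $n\in\mathcal N$, and that there is a smooth function $f$ on $(0,\infty)$ such that
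\[
v(n,m)\to f(a)\qquad\text{whenever }n\to\infty\text{ in }\mathcal N\text{ and }m/n\to a>0.
\]
Then $f$ is D-finite.
\end{lem}

\begin{proof}
We first recall the elimination argument of \cite{Li88,Ze}. Let $U=\sum u(n,m)t^nz^m$. The derivatives of $U$ span a finite-dimensional space over $\C(t,z)$. Those of order at most $K$ have coordinates with a common denominator, and with numerators and denominator of degree $O(K)$. Hence the series
\[
z^i(z\partial_z)^j(t\partial_t)^kU,\qquad i+j+k\leq K,
\]
span a complex vector space of dimension $O(K^2)$. Their number is of order $K^3$, so they are linearly dependent for large $K$.

Such a relation is a recurrence in $m$ alone. With $Du(n,m)=u(n,m+1)-u(n,m)$, it can be written as
\[
\sum_{j=0}^rc_j(n,m)\,D^ju(n,m)=0,
\]
where the polynomials $c_j$ are not all zero. Since $n$ is not shifted, $v$ satisfies the same recurrence.

Let $\kappa=\max_j(\deg c_j-j)$. Let $\widetilde c_j(a)$ be the value at $(1,a)$ of the homogeneous part of $c_j$ of degree $\kappa+j$. These polynomials are not all zero. Take $\psi\in\mathcal C_c^\infty(0,\infty)$, multiply the recurrence by $n^{-\kappa-1}\psi(m/n)$, and sum over $m$. Summation by parts and dominated convergence give
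\[
\int_0^\infty f(a)\sum_j(-1)^j\bigl(\widetilde c_j\psi\bigr)^{(j)}(a)\,da=0.
\]
Thus $\sum_j\widetilde c_jf^{(j)}=0$.
\end{proof}

Let $(X_n)$ be the random walk started at $0$ whose step $\sigma$ has probability $w(\sigma)\boldsymbol{x_0}^\sigma/\rho$. It is centred, and its correlation matrix is $\Delta$. A closed path of length $n$ has weight $\rho^n$ times its probability under $X$.

The set $\mathcal N=\{n\geq1:\PP(X_n=0)>0\}$ is infinite, because the origin is interior to the convex hull of $\mathcal S$. We use the invariance principle for bridges: as $n\to\infty$ in $\mathcal N$, the path $(X_{\lfloor\tau n\rfloor}/\sqrt n)_{0\leq\tau\leq1}$, conditioned on $X_n=0$, converges in law to a Brownian bridge with the covariance of $X_1$. This is a standard consequence of the local limit theorem, see \cite{Lig}. Indeed, on $[0,\frac23]$ the conditioned law has a bounded and convergent density with respect to the free law, and time reversal takes care of $[\frac13,1]$.

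\subsection{Proof of Theorem~\ref{thm:walks}}
Fix a non-empty set $I\subset\{1,\dots,d\}$. By Theorem~\ref{thm:spec}, it is enough to prove that $\Psi_{T_I}$ is D-finite.

Let $R$ be an integer bounding the absolute values of the coordinates of all steps. For $p\in\N_0^I$, let $P(p,n)\in C$ be the point whose coordinates in $I$ are given by $p$, and whose other coordinates all equal $Rn$. Let $g_m(p)$ be the probability that the coordinates of $X_m$ in $I$ are given by $p$. Define the finite sum
\begin{equation}\label{eq:u}
u(n,m)=\sum_{p\in\N_0^I}g_m(p)\;e_C\bigl(P(p,n),P(p,n);n\bigr).
\end{equation}

\emph{The sequence $u$ is holonomic.} The series $\sum g_m(p)\boldsymbol x^pz^m$ is the non-negative part of a rational function, so it is a diagonal and is D-finite. Multiply it by
\[
\Bigl(1-t\prod_{k\notin I}x_k^R\Bigr)^{-1},
\]
and take the coefficientwise product of the result with
\[
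\frac1{1-z}\sum_{P,n}e_C(P,P;n)\,\boldsymbol x^Pt^n,
\]
which is D-finite by assumption. In this product, the coefficient of $t^nz^m$ is a polynomial in $\boldsymbol x$. Its value at $\boldsymbol x=(1,\dots,1)$ is $u(n,m)$.

\smallskip
\emph{The scaling limit.} A walk of length $n$ started at $P(p,n)$ cannot violate a constraint outside $I$. Let $X'$ be an independent copy of $X$. For $n\in\mathcal N$, we obtain
\[
\frac{u(n,m)}{\rho^n\,\PP(X_n=0)}=\PP\Bigl((X'_m+X_k)_i\geq0\text{ for all }i\in I\text{ and }0\leq k\leq n\Bigm|X_n=0\Bigr).
\]
Divide the $i$-th coordinate by its standard deviation at time $m$, and let $m/n\to a>0$. By the central limit theorem and the invariance principle, the process $X'_m+X_{\lfloor\tau n\rfloor}$ converges in law to the process with coordinates $\langle Z+a^{-1/2}B_\tau,u_i\rangle$. The minima of these coordinates have no atom at $0$. The above probability therefore tends to $\Phi_{T_I}(a^{-1/2})$.

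By Lemma~\ref{lem:limit}, the function $a\mapsto\Phi_{T_I}(a^{-1/2})$ is D-finite. By Proposition~\ref{prop:loop}, the rational substitution $a=q/(1-q)^2$ turns it into $\Pi_I$. Hence $\Pi_I$ and $\Psi_{T_I}$ are D-finite in $q$. \qed

\subsection{Proof of Corollary~\ref{cor:irr}}
An irreducible elementary cone of dimension at least three is a Weyl chamber. The orders of the products $r_ir_j$, $i\neq j$, then belong to $\{2,3,4,5\}$ by the classification \cite[Ch.~2]{Hu}. Finally, \eqref{eq:chamber} gives $\nu_1=\sum_i(m_i-1)$, which is the number of reflections. \qed

\section{Applications}\label{sec:app}

\subsection{A converse to the reflection principle}
Assume here that $\mathcal S\subset\{-1,0,1\}^d$, and write $\chi=x_iA_i+B_i+C_i/x_i$ with $A_i,B_i,C_i$ independent of $x_i$. The combinatorial group $G$ is generated by the maps $\varphi_i$ which replace $x_i$ by $C_i/(A_ix_i)$. The classical setting of the reflection principle is the one in which each $C_i/A_i$ is a monomial, up to a constant factor. In that setting we get a complete answer.

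\begin{cor}\label{cor:GZ}
Let $d\geq3$ and let $\Delta$ be irreducible. Assume that the steps are small and that each $C_i/A_i$ is a monomial. Then $G$ is finite, and the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $e_C(P,Q;n)$ is holonomic in $(P,Q,n)$;
\item $e_C(P,P;n)$ is holonomic in $(P,n)$;
\item $a_{i,j}\leq0$ for all $i\neq j$.
\end{enumerate}
\end{cor}

\begin{proof}
Replacing the weights by those of $X$ multiplies $e_C(P,Q;n)$ by $\rho^{-n}\boldsymbol{x_0}^{Q-P}$. We may thus assume that $\boldsymbol{x_0}=(1,\dots,1)$. Then $C_i/A_i=\boldsymbol x^{b_i}$ for some $b_i\in\Z^d$.

The map $\varphi_i$ acts on exponents by the involution $k\mapsto k+k_i(b_i-2e_i)$ of $\Z^d$. This involution fixes the hyperplane $k_i=0$. It preserves the step distribution, and hence the covariance. In the coordinates of $T$, it is therefore the reflection $r_i$. So $G$ is isomorphic to $H$. This group preserves a lattice and a scalar product, and is finite.

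We already know that (a) implies (b), and (b) implies (c) by Corollary~\ref{cor:irr}. Assume (c). The trace of $r_ir_j$ is an integer, so $4a_{i,j}^2$ is an integer too. The dihedral angles then belong to $\{\frac\pi2,\frac\pi3,\frac\pi4,\frac\pi6\}$, and $T$ is a chamber of $H$. Since the steps are small, the walk cannot jump over a wall. With $\boldsymbol1=(1,\dots,1)$, the theorem of Gessel and Zeilberger \cite{GeZe} gives
\[
e_C(P,Q;n)=\sum_{h\in H}\det(h)\;[\boldsymbol x^{\,Q+\boldsymbol1-h(P+\boldsymbol1)}]\,\chi(\boldsymbol x)^n.
\]
This is holonomic in $(P,Q,n)$.
\end{proof}

\subsection{Three examples}

\begin{ex}
Place $d+1\geq4$ candidates at the vertices of an oriented tree, and count the sequences of votes in which, for each edge $a\to b$, the candidate $a$ is never behind $b$. The $d$ differences along the edges form a walk in $C$ with small steps. The map $\varphi_i$ exchanges the two candidates of the $i$-th edge, so $G$ is the symmetric group $\mathfrak S_{d+1}$.

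Two disjoint edges have correlation $0$. Two adjacent edges have correlation $-\frac12$ if one enters their common vertex and the other leaves it, and $\frac12$ otherwise. By Corollary~\ref{cor:GZ}, the number of such sequences is holonomic in the initial scores, the final scores and the length if and only if the tree is a directed path. That case is the classical ballot problem, which is solved by a determinant.
\end{ex}

\begin{ex}
Let $d\geq3$, let $b_1,\dots,b_d$ be positive integers, and consider
\[
\chi(\boldsymbol x)=x_1^{b_1}\cdots x_d^{b_d}+x_1^{-1}+\dots+x_d^{-1},
\]
or the same steps with any positive weights. All the $a_{i,j}$ are positive, so $e_C(P,P;n)$ is not holonomic in $(P,n)$.

For $d=3$ and $b_1=b_2=b_3=1$, this is the three-dimensional Kreweras model, whose spherical triangle has three angles $2\pi/3$. Its reflection group is finite, so all anti-invariant harmonic polynomials are eigenfunctions, and infinitely many exponents are integers. Theorem~\ref{thm:spec} shows that, nevertheless, no integer $N$ makes all the numbers $N\nu_j$ integral.
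\end{ex}

\begin{ex}
An elementary cone does not by itself guarantee a closed formula for $e_C(P,Q;n)$. Take the planar model of \cite[Sec.~4.5]{GHR}, in which the steps $\pm(1,0)$ have weight $\frac12\sin^2\frac\pi m$ and the steps $\pm(1,-1)$ have weight $\frac12\cos^2\frac\pi m$. Its cone is a wedge of angle $\pi/m$, and $G$ maps onto a group of order $2m$.

A finite planar group has order at most $12$ \cite{HaSi}, so $G$ is infinite for $m\geq7$. By \cite{DEPR}, the numbers $e_C(P,Q;n)$ are then not holonomic. Beyond the geometric condition of Theorem~\ref{thm:walks}, a closed formula thus requires some algebraic structure in the steps, such as that of Corollary~\ref{cor:GZ}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BKY} A.~Bacher, M.~Kauers and R.~Yatchak, \emph{Continued classification of 3D lattice models in the positive octant}, Proceedings of FPSAC 2016, Discrete Math. Theor. Comput. Sci.

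\bibitem{BaSm} R.~Ba\~nuelos and R.~G. Smits, \emph{Brownian motion in cones}, Probab. Theory Related Fields 108 (1997), 299--319.

\bibitem{BeBe} P.~B\'erard and G.~Besson, \emph{Spectres et groupes cristallographiques II: domaines sph\'eriques}, Ann. Inst. Fourier 30 (1980), 237--248.

\bibitem{BPRT} B.~Bogosel, V.~Perrollaz, K.~Raschel and A.~Trotignon, \emph{3D positive lattice walks and spherical triangles}, J. Combin. Theory Ser. A 172 (2020), 105189.

\bibitem{BBKM} A.~Bostan, M.~Bousquet-M\'elou, M.~Kauers and S.~Melczer, \emph{On 3-dimensional lattice walks confined to the positive octant}, Ann. Comb. 20 (2016), 661--704.

\bibitem{BRS} A.~Bostan, K.~Raschel and B.~Salvy, \emph{Non-D-finite excursions in the quarter plane}, J. Combin. Theory Ser. A 121 (2014), 45--63.

\bibitem{BMMi} M.~Bousquet-M\'elou and M.~Mishna, \emph{Walks with small steps in the quarter plane}, Contemp. Math. 520 (2010), 1--39.

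\bibitem{Ca} F.~Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. 9 (1921), 1--13.

\bibitem{DaSa} J.~Dahne and B.~Salvy, \emph{Computation of tight enclosures for Laplacian eigenvalues}, SIAM J. Sci. Comput. 42 (2020), A3210--A3232.

\bibitem{DeWa} D.~Denisov and V.~Wachtel, \emph{Random walks in cones}, Ann. Probab. 43 (2015), 992--1044.

\bibitem{DEPR} T.~Dreyfus, A.~Elvey Price and K.~Raschel, \emph{Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness}, arXiv:2409.12806.

\bibitem{DuGu} J.~J. Duistermaat and V.~W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{EHR} A.~Elvey Price, E.~Humbert and K.~Raschel, \emph{On the finiteness of the group associated with weighted walks in multidimensional orthants}, arXiv:2512.24027.

\bibitem{GeZe} I.~M. Gessel and D.~Zeilberger, \emph{Random walk in a Weyl chamber}, Proc. Amer. Math. Soc. 115 (1992), 27--31.

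\bibitem{GHR} L.~Gohier, E.~Humbert and K.~Raschel, \emph{Enumeration of walks in multidimensional orthants and reflection groups}, arXiv:2501.05654.

\bibitem{HaSi} C.~Hardouin and M.~F. Singer, \emph{On differentially algebraic generating series for walks in the quarter plane}, Selecta Math. 27 (2021), article 89.

\bibitem{HJR} L.~Hillairet, H.~Jenne and K.~Raschel, \emph{Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent}, arXiv:2112.03567.

\bibitem{Hu} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Lig} T.~M. Liggett, \emph{An invariance principle for conditioned sums of independent random variables}, J. Math. Mech. 18 (1968), 559--570.

\bibitem{Li88} L.~Lipshitz, \emph{The diagonal of a D-finite power series is D-finite}, J. Algebra 113 (1988), 373--378.

\bibitem{Li89} L.~Lipshitz, \emph{D-finite power series}, J. Algebra 122 (1989), 353--373.

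\bibitem{Uc} E.~U\c car, \emph{Spectral invariants for polygons and orbisurfaces}, PhD thesis, Humboldt-Universit\"at zu Berlin, 2017.

\bibitem{Wa} S.~Watson, \emph{The trace function expansion for spherical polygons}, New Zealand J. Math. 34 (2005), 81--95.

\bibitem{Ze} D.~Zeilberger, \emph{A holonomic systems approach to special functions identities}, J. Comput. Appl. Math. 32 (1990), 321--368.

\end{thebibliography}

\end{document}
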